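# Anisotropic Neutron Stars without a Metric Ansatz: Sharp Constraints on Mass and Radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pressure anisotropy allows a neutron star to support more mass, but estimates of how much more usually rest on a chosen metric or equation of state. In Krori–Barua spacetime, Roupas and Nashed found a maximum of 4.1 solar masses when the boundary density is the nuclear saturation density. We remove the ansatz. We assume only that the pressures do not increase outwards and that the radial sound speed is causal, with no energy condition on the tangential pressure. We determine exactly which masses and radii are possible for a given lower bound on the boundary density $\rho_R$. The edge of this region is attained only by stars with constant tangential pressure and a maximally stiff radial equation of state. In particular, $8\pi G\rho_RR^2/c^2\le 3C-2C^2/(6-5C)^2$, where $C=2GM/Rc^2$. The heaviest of these stars gives the anisotropic counterpart of the Rhoades–Ruffini limit. We prove that at saturation density its mass lies between 5.79 and 6.06 solar masses.

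## 1 Introduction

Solid or superfluid phases, meson condensates and magnetic fields can make the tangential pressure $p_t$ in a neutron core differ from the radial pressure $p_r$ [1,2]. The distribution of these stresses is poorly known. It is therefore useful to have limits on mass and radius that do not depend on it.

For isotropic matter such limits go back to Rhoades & Ruffini [3] and are reviewed by Hartle [4]. The maximally stiff causal equation of state gives about $4.1M_\odot$ when the surface is at saturation density [5]. Sun & Lattimer [6] have recently studied its optimality using control theory.

The study of anisotropic stars was developed by Bowers & Liang [7], and by Heintzmann & Hillebrandt [8], who estimated a maximum mass near $4M_\odot$ for particular models. Ivanov [9], Andréasson [10] and Karageorgis & Stalker [11] bounded the compactness under energy conditions. For example, $p_r\ge0$ and $p_r+2p_t\le\rho c^2$ imply $2GM/Rc^2\le8/9$ [10]. For a decreasing density that ends at saturation, this gives $M<6.93M_\odot$. Compactness bounds for elastic matter are studied in Ref. [12].

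Roupas & Nashed [13] imposed eight physical and stability conditions, following Ivanov [14], on the Krori–Barua (KB) metric [15]. They obtained $2GM/Rc^2\le0.715$ and, at saturation boundary density, $M<4.1M_\odot$. The model was applied to GW190814 in Ref. [16]. These limits concern a single curve in the mass–radius plane.

We will keep only positivity, monotonicity and radial causality from their list, and allow every spherical metric. We find the exact mass–radius region of this class, the stars on its edge, and the sharp maximum mass. To our knowledge, no sharp limit of the Rhoades–Ruffini type was known for such a class of anisotropic stars.

Section 2 introduces the limiting stars. In section 3 we prove that they bound all others and estimate their mass. Section 4 applies the result to observational data, and section 5 contains our conclusions.

## 2 Spacetime with Constant Tangential Pressure

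We write the metric as
$$ds^2=-e^{\alpha(r)}dt^2+e^{\beta(r)}dr^2+r^2d\Omega^2$$
and use units $8\pi G=c=1$. A dot denotes $r\,d/dr$. In the spirit of Bondi's phase-plane method [17,11] we use the dimensionless variables
$$C=\frac{2Gm(r)}r,\qquad Z=z^2=\frac1E=e^{-\beta}=1-C,\qquad Q=\dot\alpha,\qquad B=\dot\beta,$$
$$P=r^2p_r,\qquad T=r^2p_t,\qquad S=\tfrac12r^2(\rho-p_r),\qquad A=1-S,\qquad W=S+P .$$
The Einstein equations are
$$ZQ=P+C,\qquad ZB=\dot C=2S+P-C,\qquad \dot Q=2TE+B+\tfrac12Q(B-Q). \tag{1}$$
They imply
$$B=Q+2-2AE,\qquad 2WE=Q+B,\qquad \dot P=2T-WQ. \tag{2}$$
We also set $\psi=z(1+Q/2)$, $V=T-ZQ^2/4$ and $X=V-P$. Then
$$P=2z\psi-1-Z,\qquad B=\frac{2\psi}z-2AE,\qquad z\dot\psi=V=T-(\psi-z)^2,\qquad \psi^2=1+T-X. \tag{3}$$

A *limiting star* is a solution with a regular centre and
$$\rho=2\sigma+p_r,\qquad p_t=k, \tag{4}$$
where $\sigma$ and $k$ are positive constants. With $y=r^2$ and $w=C/y$, its equations take the form
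$$w(y)=\frac{2\sigma}3+\int_0^1s^2p_r(s^2y)\,ds,\qquad p_r(y)=k-\frac1{2y}\int_0^y\frac{\xi\,(\sigma+p_r)(p_r+w)}{1-\xi w}\,d\xi .$$
After substituting for $w$, the second equation is a contraction for small complex $y$. Hence there is a unique regular solution, and it is analytic in $(y,\sigma,k)$. Near the centre
$$\beta=\tfrac13(2\sigma+k)r^2+O(r^4),\qquad \psi=1+\tfrac12kr^2+O(r^4),\qquad X=O(r^4). \tag{5}$$

We need several inequalities for these stars. Define
$$D=S+T-AWE,\qquad \Pi=2P-\dot P=-r^3\,dp_r/dr .$$
Eqs. (1) and (2) give
$$\Pi=WB-2D=\tfrac12ZQB-2X,\qquad T-P=D+WE(C-S). \tag{6}$$
Since $\dot S=2S$ and $\dot T=2T$, they also give
$$\begin{aligned}
(WE)^{\textstyle\cdot}&=2WE+2ED, & \dot B&=(2-AE)B+2E(C+D),\\
\dot Q&=2EV+B(1+Q/2), & \dot\Pi&=W\dot Q-Q\Pi,\\
\dot V&=2T-QV-\tfrac12ZQB, & \dot X&=Q\left[\tfrac12(C-P)-X\right].
\end{aligned}\tag{7}$$
By substitution, each function $F$ in Table 1 obeys a linear equation $\dot F+aF=f$.

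**Table 1.** Functions that are positive inside a limiting star.

| Row | $F$ | $a$ | $f$ |
|---|---|---|---|
| 1 | $D$ | $2AE-2$ | $2SWE$ |
| 2 | $B-2C$ | $AE-2C$ | $4C^2+2E(D+SC)$ |
| 3 | $\Pi$ | $Q+WE$ | $WE\,[2P+B(1+P)]$ |
| 4 | $2C-ZB$ | $1$ | $\Pi$ |
| 5 | $T-P$ | $0$ | $WQ$ |
| 6 | $D-SW/2$ | $2AE-2$ | $SWE(C+S)+S\Pi/2$ |
| 7 | $V-P/2$ | $Q-1$ | $P/2+Q(2C-ZB)/4$ |
| 8 | $C/2-X$ | $Q$ | $(ZB+QP)/2$ |
| 9 | $j\equiv X-S+ZB$ | $Q-2$ | $2C-ZB$ |
| 10 | $\Pi-2C+ZB$ | $1+Q/2$ | $2Qj+BV+ZB^2(2+Q)/4$ |
| 11 | $h\equiv2D+AB-2C(1+S)+S^2$ | $AE$ | $4(D-SW/2)+n$ |

In the last row
$$n=2CB-2SC+S^2+S(2+S)E(C-S).$$

All these functions are positive for $r>0$, as long as $P\ge0$. Indeed, each is $O(r^2)$, and the integrating factor behaves as $r^{a(0)}$ at the centre. We have $a(0)>-2$ except in row 9, where instead $j/r^2\to(\sigma+2k)/3>0$. So $f>0$ implies $F>0$. In rows 1–10, $f>0$ follows from the preceding rows. In particular, row 4 reads
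$$2S+P<3C. \tag{8}$$

For row 11 we must show $n>0$. If $C\ge S$, this follows from $B>2C$. Otherwise let $d=S-C$. By (8), $0<d<\min(C/2,S/3)$. Using $B\ge E(S+d)$ and $E=1+CE$, we get
$$n\ge S^2+E(2SC^2-2d^2-S^2d)\ge\tfrac79S^2+\left(2-\tfrac13-\tfrac34\right)SC^2E>0 .$$

While $P>0$, Eq. (8) bounds $r$. Row 7 gives $C^2<4TZ$, which keeps $Z$ away from zero. The solution therefore reaches $P=0$ at a finite radius $\hat R$. There $\dot P=-\Pi<0$, so $\hat R$ depends smoothly on $\sigma$ and $k$. At $\hat R$ the solution matches to the Schwarzschild exterior.

## 3 Constraints Imposed by Causality and Monotonicity

Consider a static core $0\le r\le R$ of mass $M$, with $C<1$ and a regular centre, so that $p_r(0)=p_t(0)$. The radial pressure is continuous. We allow finitely many jumps of $\rho$ and $p_t$, at which we use left limits and left derivatives. We call the core *admissible* if:

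- **(a)** $p_r$ is non-increasing, and positive for $r<R$;
- **(b)** $p_t$ is non-increasing;
- **(c)** $\rho\ge\rho_0+p_r$ for a constant $\rho_0>0$.

Condition (c) is the integrated form of causality [14]. If the density decreases outwards and $dp_r/d\rho\le1$, it holds with $\rho_0=\rho_R-p_r(R)$. For a star with $p_r(R)=0$ we can thus take $\rho_0=\rho_R$. Every star that meets the conditions of Ref. [13] is admissible, and so is every limiting star with $2\sigma\ge\rho_0$.

In items (i) and (iii), the index 1 marks the general solution. Quantities without an index refer to a limiting star.

### (i) A larger tangential pressure forces a larger mass

*Let $r_1\le\hat R$. Suppose a regular solution has, on $[0,r_1]$, a non-negative and non-increasing $p_{r1}$, together with $\rho_1-p_{r1}\ge2\sigma$ and $p_{t1}>k$. Then $\beta_1>\beta$ on $(0,r_1]$.*

Set
$$u=\beta_1-\beta,\qquad v=e^u-1,\qquad J=Q_1-Q-Au .$$
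Both $u$ and $J$ are positive for small $r>0$, because $p_{r1}(0)>k$. At a zero of $u$, Eq. (2) gives $\dot u\ge J$. So $u$ cannot vanish before $J$ does. It remains to prove that $\dot J>0$ wherever $J=0$ and $u\ge0$.

By Eq. (1),
$$\dot J=2T_1E_1+SB_1+\tfrac12Q_1(B_1-Q_1)-\left[2TE+SB+\tfrac12Q(B-Q)\right]+2Su .$$
Since $S_1\ge S$, we have $B_1\ge Q_1+2-2AE_1$. This gives a first estimate,
$$\tfrac12Q_1(B_1-Q_1)\ge Q_1(1-AE_1).$$
Monotonicity of $p_{r1}$ means $\dot P_1\le2P_1$. With Eq. (2) this gives a second estimate,
$$\tfrac12Q_1(B_1-Q_1)\ge2TE_1+2E_1-2-2Q_1-Q_1^2 .$$
We insert $Q_1=Q+Au$, $E_1=E(1+v)$ and $T_1>T$. The result is $\dot J>\max(G_1,G_2)$, where
$$G_1=E\left\{(2T-AQ-2SA)v+\left[(2-A^2)Z-A^2(1+v)\right]u\right\},$$
$$G_2=-E\Pi+(4T+2-2SA)Ev-Ku-A^2u^2,\qquad K=2A(1+Q)-2S-SA .$$
We show that one of $G_1$, $G_2$ is non-negative. At $u=0$ we have $G_1=0$, so let $u>0$.

Define
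$$\ell=2D+AB-2C+A^2C=h+C-S^2Z. \tag{9}$$
Row 11 and Eq. (8) give $\ell>C-S^2Z>A^2C$. In terms of $\ell$,
$$G_1=Eu\left\{\ell+\left[\ell+A^2(1+Z)-2Z\right]\left(\frac vu-1\right)-A^2v\right\}.$$
The square bracket exceeds $2(A^2-Z)$, and $0\le v/u-1\le v/2$. Hence
$$G_1\ge Eu\,(\ell-\chi v),\qquad\chi=\max(A^2,Z). \tag{10}$$

*Case $S\le1/2$.* In $G_2$ we use $u^2\le2(v-u)$. At fixed $v$ the resulting bound is affine in $u\in[0,v]$. Its values at the two ends give $G_2\ge E\,[\min(L_1,L_2)v-\Pi]$, with
$$L_1=4T+2S+2A^2C,\qquad L_2=2W+4(T-P)+2S(W-C)+SAZ .$$
Row 5 gives $L_1\ge2W$. If $C\le S$, then $W\ge C$ and so $L_2\ge2W$. If $C>S$, then (6) and row 6 give $T-P\ge SW/2$. Since $2W\ge ZB+C>C$, we again have $L_2\ge2W$.

Row 6 and (6) also give $\Pi\le W(B-S)$. Therefore $G_2\ge0$ whenever $2v\ge B-S$.

Suppose instead that $2v<B-S$. Row 4 and $S\le1/2$ give
$$2\ell\ge2C-2S^2Z\ge Z(B-S).$$
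Adding the two forms of $\ell$ in (9), and using $2D\ge S^2$ and $B\ge2C$, gives
$$2\ell\ge AB-2SAC\ge A^2B .$$
Thus $\ell\ge\chi v$, and $G_1\ge0$ by (10).

*Case $S>1/2$.* The condition $P_1\ge0$ means $E_1\le1+Q_1$. Hence $v\le P+AZu\le P+Zv/2$. By (8),
$$v\le\frac{2(3C-2S)}{1+C},\qquad \chi\le\max(Z,\tfrac14).$$
In view of (10), it suffices to show that
$$C-S^2Z-2\max(Z,\tfrac14)\,\frac{3C-2S}{1+C}>0\qquad\text{for }\tfrac12\le S\le\tfrac32C .$$
The left side is concave in $S$, so we check the endpoints.

- At $S=3C/2$ it equals $C(1-\frac94CZ)>0$.
- At $S=1/2$ with $Z\ge1/4$ it equals $(8-30Z+29Z^2)/[4(1+C)]$. This is positive because the discriminant is negative.
- At $S=1/2$ with $Z\le1/4$ it is at least $\frac{11}{16}-\frac12$.

This completes the proof.

### (ii) There is one limiting star for each compactness

*At fixed $\sigma$, the surface compactness increases strictly from 0 to 1 as $k$ runs over $(0,\infty)$.*

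Let the subscripts $\sigma$ and $k$ denote derivatives at fixed $r\le\hat R$. Applying (i) to two neighbouring limiting stars, and passing to the limit, gives $\beta_\sigma\ge0$. Differentiating (3), we find
$$\dot\psi_\sigma+Q\psi_\sigma=-\frac{C-X}{2z}\,\beta_\sigma,\qquad \dot\beta_k+\left(2AE-\frac\psi z\right)\beta_k=\frac2z\,\psi_k. \tag{11}$$
The first equation, row 8 and (5) give $\psi_\sigma<0$.

The functions $\beta$ and $\psi$ depend only on $\sigma r^2$ and $kr^2$. Therefore $\dot\psi=2\sigma\psi_\sigma+2k\psi_k$, and likewise for $\beta$. Together with row 7 and the second equation in (11), this yields
$$2k\psi_k>\dot\psi>0,\qquad 0<2k\beta_k\le B. \tag{12}$$

The surface is the zero of $\mathcal P=\psi-\cosh(\beta/2)=P/(2z)$, and $\dot{\mathcal P}<0$ there. Along the surface we thus have
$$\frac{d\beta}{dk}=\frac{\beta_k\dot\psi-B\psi_k}{\dot{\mathcal P}}>0$$
by (12). At the surface, row 7 and (8) give $C^2<4T<6k/\sigma$. Row 3 gives $CE>2k/\sigma$. These two inequalities establish the limits 0 and 1.

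We may therefore define a smooth function on $0<C<1$:
$$\mathcal F(C)=2\sigma\hat R^2\quad\text{for the limiting star with surface compactness }C. \tag{13}$$
By scaling, it does not depend on $\sigma$.

### (iii) Every admissible core is matched by a limiting star

*Let $\sigma=\rho_0/2$. For every admissible core there is a $k$ with $\hat R\ge R$ such that, at $r=R$, the limiting star encloses the mass $M$ and has radial pressure at least $p_{r1}(R)$. The two pressures are equal only if the core coincides with this limiting star.*

Define $k(r)$ by
$$\beta(r;k(r))=\beta_1(r).$$
By (5) this is solvable near the centre, with $k(0)=\rho_1(0)-2\sigma>0$. Since $\beta_k>0$, the solution continues while $r<\hat R(k(r))$ and $k(r)$ stays in a compact subset of $(0,\infty)$.

We have $p_{t1}(r)\le k(r)$. Otherwise (b) would give $p_{t1}>k(r)$ on all of $[0,r]$, and (i) would give $\beta_1>\beta$.

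Let $H=\psi(r;k(r))-\psi_1(r)=(P-P_1)/(2z)$. From (3),
$$\beta_k\dot k=2E(S_1-S)-\frac{2H}z, \tag{14}$$
$$\dot H+\left[\frac{2\psi_k}{z\beta_k}+\frac{Q+Q_1}2\right]H=2E\,\frac{\psi_k}{\beta_k}(S_1-S)+\frac{T-T_1}z. \tag{15}$$
Both terms on the right of (15) are non-negative. The square bracket is positive, and $H\to0$ at the centre. Hence $H\ge0$, that is, $P\ge P_1$.

In particular $P>0$ for $r<R$, so the surface of the limiting star is not reached earlier. Rows 7 and 8 and Eq. (8) give
$$\frac{C^2}{4Z}<T<\frac{4C^2}Z+4C,\qquad C=C_1(r).$$
Thus $k(r)$ stays bounded above and away from zero. It therefore extends to $r=R$, and $k(R)$ is the required value.

If $H(R)=0$, then (15) forces $H\equiv0$, $S_1\equiv S$ and $T_1\equiv T$. Eq. (14) then gives $\dot k=0$, which proves the last assertion.

### (iv) The exact mass–radius region

*Every admissible core, with $C_R=2GM/R$, satisfies*
$$\rho_0R^2\le\mathcal F(C_R). \tag{16}$$
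*Equality holds only for a complete limiting star with $2\sigma=\rho_0$. Conversely, every pair $(M,R)$ with $0<C_R<1$ that satisfies (16) belongs to an admissible star.*

Take $k$ from (iii), and let $k^*$ be the parameter whose surface compactness is $C_R$. Since $C$ increases outwards in a limiting star, (ii) gives $k^*\le k$.

For $k'\in[k^*,k]$, let $r(k')$ be the radius at which the limiting star has $C=C_R$. Then $dr/dk'=-r\beta_k/B<0$. Hence
$$R=r(k)\le r(k^*)=\hat R(k^*),$$
which is (16). Equality requires $k=k^*$. The limiting pressure then vanishes at $R$, and the last assertion of (iii) applies.

For the converse, take the limiting star of compactness $C_R$ with $2\sigma=\mathcal F(C_R)/R^2\ge\rho_0$.

### (v) A bound in closed form

*For all $0<C<1$,*
$$\mathcal F(C)\le3C-\frac{2C^2}{(6-5C)^2}. \tag{17}$$

Scale the limiting star so that $\hat R=1$. We first show that $\gamma=X/r^2$ is largest at the surface. By (7),
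$$\dot\gamma=(2+Q)(q-\gamma),\qquad q=\frac Q{2(2+Q)}\,\frac{C-P}{r^2}.$$
The function $Q$ increases, by (7). The function $(C-P)/r^2$ increases, by row 10. So $q$ increases strictly once it is positive.

We have $\gamma(0)=0$ and $\gamma(1)=V>0$. At an interior global maximum of $\gamma$ we would have $q=\gamma>0$. Beyond that point $q>\gamma$ and so $\dot\gamma>0$, a contradiction.

Write $C_R$ and $Z_R$ for the surface values, and put $\tau=C_R^2/(4Z_R)$. At the surface $\psi^2=1+\tau$. The last equation in (3) now gives $\psi^2\ge1+\tau y$, with $y=r^2$. The second equation in (3) then gives
$$y\,\frac{dZ}{dy}\le1-\sigma y-\sqrt{Z(1+\tau y)}. \tag{18}$$

Define
$$b=\frac{C_R^2}{(1+5Z_R)^2},\qquad\bar\sigma=\tfrac32C_R-b,\qquad\bar Z=(1-y)(1-by)+Z_Ry>0 .$$
Then $\bar Z$ agrees with $Z$ at $y=0$ and $y=1$. Expanding, and using $\tau(1-b)=b(3+6Z_R)$, we obtain
$$(1+\tau y)\bar Z-\left(1-\bar\sigma y-y\frac{d\bar Z}{dy}\right)^2=by(1-y)\left\{\frac{[4Z_R-C_R(1-y)]^2}{4Z_R}+(\tau-4b)\,y(1-y)\right\}.$$
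The right side is non-negative on $[0,1]$, because $(1+5Z_R)^2>16Z_R$ implies $\tau>4b$. So $\bar Z$ satisfies the reverse of (18), with $\bar\sigma$ in place of $\sigma$.

Suppose $\sigma>\bar\sigma$. Then $d(Z-\bar Z)/dy<0$ at every $y>0$ where $Z\ge\bar Z$. This applies at $y=1$, so $Z-\bar Z$ has a positive interior maximum. Its derivative there would be negative, which is impossible. Hence $\mathcal F=2\sigma\le2\bar\sigma$, which is (17).

### (vi) The maximum mass

*The largest mass of an admissible core is given by*
$$GM_{\max}=\frac\mu{\sqrt{\rho_0}},\qquad\mu=\max_{0<C<1}\frac C2\sqrt{\mathcal F(C)},\qquad0.6072<\mu<0.6345. \tag{19}$$

The formula follows from (iv), once the maximum is shown to exist. By (17),
$$\tfrac12C^2\mathcal F\le\phi(C)\equiv\tfrac32C^3-\frac{C^4}{(6-5C)^2},\qquad \phi'=C^2\left[\frac92-\frac{C(24-10C)}{(6-5C)^3}\right].$$
The square bracket is decreasing. It lies in $(0,0.053)$ at $C=0.91$ and is negative at $C=0.92$. Since $\phi(0.91)<0.8043$, we get $\phi<0.805$ everywhere. Thus $\mu^2<0.4025$.

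For the lower bound we exhibit an admissible star. Take $R=1$, $y=r^2$ and
$$15z=15-10y+y^3-y^4,\qquad15\psi=15+16y-6y^2 .$$
Eq. (3) gives
$$225\,p_r=480-600y+120y^2+52y^3-64y^4+11y^5+2y^6-y^7,$$
$$225\,p_t=480-4y-72y^2+16y^3+8y^4+13y^5-2y^6+y^7,$$
$$\tfrac{225}2(\rho-p_r)=210+y(1-y)(50-115y+84y^2+6y^3-6y^4+8y^5).$$
We check the three conditions on $[0,1]$.

- We have $p_r(1)=0$ and $225\,dp_r/dy\le-600+463<0$.
- We have $225\,dp_t/dy\le-4-144y+145y^2<0$.
- The quadratic $50-115y+84y^2$ has no real root, so $\rho-p_r\ge28/15$.

This star has $C_R=8/9$. By (16), $\mathcal F(8/9)\ge28/15$, and so $\mu\ge\frac49\sqrt{28/15}>0.6072$.

Finally, $\sqrt{\phi/2}$ tends to $0$ and $1/2$ at the two ends of $(0,1)$. Both values are below $0.6072$, so the maximum in (19) is attained.

### (vii) The role of the other conditions

Condition (b) cannot be dropped. Without it, one may take $p_r$ arbitrarily small and define $p_t$ by Eq. (2). This approaches the solution of Florides [18], for which $\rho_0R^2=3C_R$ and $C_R$ can be arbitrarily close to 1.

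Ref. [13] further requires
$$p_t\ge p_r,\qquad \rho>p_r+2p_t,\qquad 0<v_r^2-v_t^2<1,\qquad \Gamma>4/3,$$
where $v_r^2=dp_r/d\rho$, $v_t^2=dp_t/d\rho$ and $\Gamma=(1+\rho/p_r)v_r^2$. *Adding these requirements does not lower the bound (16) anywhere in the KB range $C_R\le0.715$.*

To see this, take $k<\sigma$ and replace (4) by
$$\rho=2\sigma+\frac{p_r}{1-\epsilon},\qquad p_t=k-\epsilon(k-p_r).$$
Then $v_r^2=1-\epsilon$ and $v_t^2=\epsilon(1-\epsilon)$. By continuous dependence, for small $\epsilon>0$ the radial pressure is strictly decreasing and all eight conditions hold. The mass and radius tend to those of the limiting star as $\epsilon\to0$.

It remains to check the range of compactness covered by $k<\sigma$. At the surface of the star with $k=\sigma$, row 10 gives $S>3Z$. Row 8 gives $S=T<C^2/(4Z)+C/2$. Hence $C/Z>\sqrt{13}-1$, and so $C>0.72$.

The KB limits themselves fail for other metrics, even with all eight conditions imposed. For $R=1$, $z=1-y/2$ and $\psi=1+3y/8-y^2/8$, we find
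$$\rho=3-\tfrac54y,\qquad p_r=\tfrac18(1-y)(6-y),\qquad p_t=\tfrac1{64}(48-7y+2y^2+y^3).$$
Here $v_r^2=(7-2y)/10$, $v_t^2=(1-y)(7+3y)/80$, $\rho-p_r-2p_t\ge1/4$ and $\Gamma\ge5/3$. All eight conditions hold, while $C_R=3/4$ and $\rho_RR^2=7/4$.

## 4 Observational Data

In physical units, (16) and (17) give, for a causal star with a free surface,
$$\rho_R\le\frac{c^2}{8\pi GR^2}\left[3C_R-\frac{2C_R^2}{(6-5C_R)^2}\right]. \tag{20}$$
Table 2 evaluates this formula at the central values of mass and radius compiled in Ref. [13].

**Table 2.** Boundary densities, in units of $10^{14}\,{\rm g/cm^3}$.

| Pulsar | $M/M_\odot$ | $R$ (km) | KB value [13] | Upper bound (20) |
|---|---|---|---|---|
| J0437-4715 | 1.44 | 13.6 | 2.4 | 2.69 |
| J0030+0451 | 1.44 | 13.02 | 2.7 | 3.07 |
| 4U 1724-207 | 1.81 | 12.2 | 3.9 | 4.64 |
| KS 1731-260 | 1.61 | 10.0 | 6.2 | 7.46 |

For these objects the bound is within a few per cent of the mean density. It becomes stronger with increasing compactness, and tends to one third of the mean density as $C_R\to1$. If the $2.6M_\odot$ component of GW190814 is an admissible star with boundary density at least $\rho_{\rm sat}=2.7\cdot10^{14}\,{\rm g/cm^3}$, then (20) requires $R<16.5$ km.

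Eq. (19) becomes
$$M_{\max}=\frac{\mu c^3}{\sqrt{8\pi G^3\rho_0}}\simeq9.540\,\mu\left(\frac{\rho_{\rm sat}}{\rho_0}\right)^{1/2}M_\odot .$$
The bound also applies to a core beneath an envelope, with $\rho_0=\rho_R-p_r(R)/c^2$. In that case (iii) gives the sharp limit on the core mass. It is the supremum of the masses that limiting stars enclose at the boundary pressure.

## 5 Conclusions

We have determined the exact mass–radius region of static anisotropic stars with non-increasing pressures and a causal radial sound speed. It is given by (16). Its edge consists of the stars with constant tangential pressure and $p_r=(\rho-\rho_0)c^2$. The heaviest of them has
$$5.79\,M_\odot<M_{\max}\left(\frac{\rho_0}{\rho_{\rm sat}}\right)^{1/2}<6.06\,M_\odot .$$
This replaces the KB value $4.1M_\odot$ [13] by a sharp limit valid for every spherical metric, under fewer assumptions. It is below the $6.93M_\odot$ that follows from Andréasson's inequality [10], although no energy condition on $p_t$ is used. It exceeds the isotropic causal limit [3,5,6] by more than 40 per cent.

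The constant $\mu$ is defined exactly by the equations of section 2. We have enclosed it within 5 per cent, but we do not have it in closed form.

If all eight conditions of Ref. [13] are imposed, (16) remains sharp throughout the KB range of compactness. The last example in (vii) has mass $4.73M_\odot$ at saturation boundary density, so the maximum mass of this smaller class lies between $4.73M_\odot$ and $6.06M_\odot$. We have not determined it more precisely.

Our bounds concern equilibria. Dynamical stability depends on how the stresses respond to a perturbation [12,19], and we make no claim that the limiting stars are stable. Requiring stability can only reduce the allowed region.
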